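\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\def\g{\mathfrak g}\def\so{\mathfrak{so}}\def\gl{\mathfrak{gl}}
\def\k{\Bbbk}\def\V{\mathbb V}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cC{\mathcal C}
\def\ie#1{{}^{e}\!#1}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Symmetric invariants of centralizers, jets and skew-Hermitian pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a simple Lie algebra $\g$ in characteristic zero. Charbonnel and Moreau proved that the initial components at $e$ of the basic invariants of $\g$ form a regular sequence if they are algebraically independent. We extend this to a codimension bound with no hypothesis. We then compute ${\rm S}(\g^e)^{\g^e}$ for every nilpotent element of $\so_N$. This algebra is always finitely generated, and we list the partitions for which it is polynomial and those for which $e$ is good. We also settle type ${\bf F}_4$, where two orbits disprove the converse of the theorem of Charbonnel and Moreau. Finally, we determine the simple Lie algebras for which Premet's conjecture holds.
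\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $\k$ is an algebraically closed field of characteristic zero, $\g$ is a simple Lie algebra of rank $\ell$ over $\k$, and $e\in\g$ is nilpotent, with $\mathfrak{sl}_2$-triple $(e,h,f)$ and centralizer $\g^e$. We view ${\rm S}(\g^e)$ as the algebra of polynomial functions on $(\g^e)^*=\g/[e,\g]$, and we set
$$Y:={\rm S}(\g^e)^{\g^e}.$$
The index of $\g^e$ equals $\ell$ \cite{Y1,CM0}, so $Y$ has transcendence degree at most $\ell$.

\begin{quest}[Premet]
For which $e$ is $Y$ a polynomial algebra?
\end{quest}

Premet's conjecture \cite[Conjecture 0.1]{PPY} predicted that it always is. Following \cite{CM1}, $e$ is called \emph{good} if $Y$ contains $\ell$ homogeneous elements whose nullvariety in $(\g^e)^*$ has codimension $\ell$.

\subsection{Review of known results}
For $q\in{\rm S}(\g)^\g$, let $\ie q$ be the lowest nonzero homogeneous component of $y\mapsto q(e+y)$. It is constant along $[e,\g]$, so it is also the initial component of $q$ on the Slodowy slice. It belongs to $Y$ \cite[Proposition 0.1]{PPY}. We call its degree the \emph{order} of $q$. If $q_1,\dots,q_\ell$ are homogeneous generators of ${\rm S}(\g)^\g$, of orders $\delta_1,\dots,\delta_\ell$, their \emph{defect} is
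$$d:=\tfrac12(\dim\g^e+\ell)-(\delta_1+\dots+\delta_\ell).$$
By \cite[Theorem 2.1]{PPY}, $d\geq0$, with equality exactly when the $\ie{q_i}$ are algebraically independent.

\begin{theorem}[{\cite[Theorems 1.5 and 3.3]{CM1}}]\label{tCM}
If some homogeneous generators have defect $0$, then $e$ is good. If $e$ is good, then $Y$ is a polynomial algebra and ${\rm S}(\g^e)$ is free over $Y$.
\end{theorem}

The converse of the first assertion is \cite[Conjecture 7.11]{CM1}, and it is stated as a theorem in \cite[Theorem 1.4]{CM2}. Premet's conjecture holds in types {\bf A} and {\bf C} \cite{PPY}. Polynomiality is obtained in \cite{CM1} in type ${\bf G}_2$, for $\so_N$ with $N\leq13$ (partly by computer), for some families of orthogonal partitions, and for some orbits in ${\bf F}_4$ and ${\bf E}_6$. It fails for the minimal orbit of ${\bf E}_8$ \cite{Y2} and for the partition $(3,3,2,2,2,2)$ in $\so_{14}$ \cite[Example 7.8]{CM1}.

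\subsection{Main results}
Our first result removes the hypothesis $d=0$. Define functions $q_{i,j}$ of $y_1,y_2,\ldots\in\g$ by
$$q_i(e+ty_1+t^2y_2+\cdots)=\sum_{j\geq\delta_i}q_{i,j}\,t^j,\qquad\text{so that}\quad q_{i,\delta_i}=\ie{q_i}(y_1).$$

\begin{theorem}\label{tjet}
Let $q_1,\dots,q_\ell$ be any homogeneous generators of ${\rm S}(\g)^\g$, with defect $d$. The nullvariety of any $r$ of the functions $q_{i,j}$, $j\geq\delta_i$, has codimension at least $r-d$. In particular, the nullvariety of $\ie{q_1},\dots,\ie{q_\ell}$ has codimension at least $\ell-d$.
\end{theorem}

The last bound is attained for every nilpotent element of $\so_N$ (Proposition \ref{pcodim}).

Our main result completes the answer to Question 1 for the classical Lie algebras. Let $e\in\so_N$ have partition $\lambda=(\lambda_1\geq\dots\geq\lambda_n>0)$. Call an index $j\in\{1,\dots,n\}$ \emph{critical} if $\lambda_j$ and $\lambda_1+\dots+\lambda_j$ are both even.

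\begin{theorem}\label{tso}
Let $\g=\so_N$.

{\rm (i)} The algebra $Y$ is polynomial if and only if there is no $j$ such that $j$, $j+1$, $j+2$ are critical and $\lambda_j<\lambda_1$.

{\rm (ii)} The element $e$ is good if and only if either $\lambda_j=\lambda_1$ for all critical $j$, or $\lambda=(a,\dots,a,b,b)$ with $a>b$ both even.

{\rm (iii)} The algebra $Y$ is always finitely generated.
\end{theorem}

This rests on a description of $Y$ valid for all $\lambda$ (Theorem \ref{tstr}). It gives explicit free generators whenever $Y$ is polynomial.

\begin{theorem}\label{texc}
{\rm (i)} In type ${\bf F}_4$, every nilpotent element outside the orbit $\tilde A_1$ is good.

{\rm (ii)} For the good orbits $B_2$ and $C_3(a_1)$ of ${\bf F}_4$, the functions $\ie{q_1},\dots,\ie{q_4}$ are algebraically dependent for every choice of homogeneous generators.

{\rm (iii)} The algebra $Y$ is not polynomial for the orbit $\tilde A_1$ of ${\bf F}_4$, nor for the orbits $2A_1$ of ${\bf E}_6$ and ${\bf E}_7$.
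\end{theorem}

Part (ii) disproves \cite[Conjecture 7.11]{CM1}, and so contradicts \cite[Theorem 1.4]{CM2}; see Remark \ref{rconv}.

\begin{coro}\label{cPremet}
The algebra $Y$ is polynomial for all nilpotent $e\in\g$ if and only if $\g$ has type ${\bf A}_\ell$, ${\bf C}_\ell$ or ${\bf G}_2$, or type ${\bf B}_\ell$ or ${\bf D}_\ell$ with $\ell\leq6$.
\end{coro}

Together with Theorem \ref{tCM}, these results answer Question 1 for every orbit outside type {\bf E}. We do not obtain an orbit-by-orbit answer in type {\bf E}.

\subsection{Outline of the proofs}
Theorem \ref{tjet} is derived in Section \ref{sjet} from a result of Ein and Musta\c t\u a. Jets of the nilpotent cone were first studied by Eisenbud and Frenkel \cite[Appendix]{Mu}, and the dimension estimate that we need is closely related to the flatness theorem for Iwahori subalgebras in \cite{BKV}.

In Section \ref{smod} we realize $(\so_N^e)^*$ by skew-Hermitian polynomial matrices $X$ and expand a determinant $\det(D+tX)$. Its lowest coefficients are the known invariants of \cite{PPY,BB,Y3}. The squares that occur among them (Lemma \ref{ledge}(i)) were found or conjectured in work on the Kazhdan--Lusztig map and on Hitchin systems \cite{Sp,CD,BK,BDDP,WWW}. The new point is that all remaining invariants come from the next coefficients. We prove this in Section \ref{sdeg} by degenerating minors to their antidiagonal terms; antidiagonals are also used in \cite[\S5]{PPY}. Theorem \ref{tso} is proved in Section \ref{scl} and Theorem \ref{texc} in Section \ref{sexc}. Section \ref{srem} contains examples and the proof of Corollary \ref{cPremet}.

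\section{Jets of the nilpotent cone and proof of Theorem \ref{tjet}}\label{sjet}

By the Lefschetz principle we may assume $\k=\mathbb C$. We use the following consequence of \cite[Theorem 3.1 and Corollary 3.2]{EM}. Let $Z$ be a normal complete intersection of codimension $c$ in a smooth variety $V$, and suppose that the minimal log discrepancy of $Z$ at a point $x$ is at least $\tau\geq0$. Then the arcs of $V$ centred at $x$, with contact order at least $k$ along $Z$, have codimension at least $ck+\tau$ among all arcs of $V$.

By Kostant's theorem, the nilpotent cone $\mathcal N$ is a normal complete intersection with ideal $(q_1,\dots,q_\ell)$. The Springer resolution is crepant, and its fibre over $e$ has dimension $b:=\frac12(\dim\g^e-\ell)$. A divisor over a smooth variety has log discrepancy at least the codimension of its centre. So we can take $\tau=\dim\g-\ell-b$ at the point $e$.

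Let $m$ be larger than all the $\delta_i$ and all the indices $j$ involved. With $k=m+1$, we find that the nullvariety in $\g^m$ of all the $q_{i,j}$, $\delta_i\leq j\leq m$, has codimension at least
$$(m+1)\ell+\tau-\dim\g=m\ell-b.$$
The number of these functions is $\sum_i(m+1-\delta_i)=m\ell-b+d$. They are homogeneous of positive degree when $y_j$ is given degree $j$. Hence every irreducible component $Z'$ of the nullvariety of $r$ of them contains $0$. Cutting $Z'$ by the other functions gives
$${\rm codim}\,Z'+(m\ell-b+d-r)\geq m\ell-b,$$
which is the theorem. \qed

\section{A matrix model for orthogonal centralizers}\label{smod}

\subsection{}
In Sections \ref{smod}--\ref{scl}, $\g=\so_N$. Set $s_j:=\lambda_1+\dots+\lambda_j$, $\lambda_{n+1}:=0$ and $[j]:=\{1,\dots,j\}$. Group the indices of the even parts into \emph{pairs} $(j,j+1)$ with $\lambda_j=\lambda_{j+1}$; we say that $j$ \emph{opens} the pair. Then $s_j\equiv j\pmod 2$ if and only if $j$ does not open a pair. Let $\iota$ be the involution of $[n]$ that exchanges the members of each pair and fixes the other indices.

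For $\phi\in\k[T^{\pm1}]$, put $\bar\phi(T):=\phi(-T)$, and let $\Res\phi$ be the coefficient of $T^{-1}$. For a matrix, put $X^*:=\bar X^{t}$. Let
$$\cH:=\{X\in M_n(\k[T])\mid X^*=-X\}.$$
A polynomial function on $\cH$ means a polynomial in finitely many coefficients of the entries. Let $D\in\cH$ be block diagonal, with entry $T^{\lambda_j}$ for each odd part and block $T^{\lambda_j}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for each pair.

The form $\Res(v^*D^{-1}w)$ on $\V:=\k[T]^n/D\k[T]^n$ is symmetric and nondegenerate. Multiplication by $T$ is skew-adjoint of Jordan type $\lambda$, so we may take it as $e$. The endomorphisms commuting with $e$ are the maps $v\mapsto D\eta v$, where $\eta_{pq}\in T^{-\min(\lambda_p,\lambda_q)}\k[T]$ and $\eta$ is taken modulo $M_n(\k[T])$. The adjoint of $D\eta$ is $-D\eta^*$, so $\g^e$ is given by the matrices $\eta=\eta^*$. The pairing $\Res\tr(\eta X)$ then identifies $(\g^e)^*$ with $\cH/\cK$, where
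$$\cK:=\{X\in\cH\mid X_{pq}\in T^{\min(\lambda_p,\lambda_q)}\k[T]\}=\{AD+DA^*\mid A\in M_n(\k[T])\}.$$
(For the second equality, split $X$ into its upper and lower triangular halves.) The coadjoint action of $\eta$ is induced by
\begin{equation}\label{ecoad}
X\longmapsto D\eta X-X\eta D.
\end{equation}

Expansion along rows gives
\begin{equation}\label{edet}
\det(D+tX)=\sum_{S\subset[n]}\pm\, t^{|S|}\,T^{N-\sum_{p\in S}\lambda_p}\det X_{S,\iota S}
=\sum_{j=0}^n t^jT^{N-s_j}c_j(T),\qquad c_j=\sum_{a\geq0}c_{j,a}T^a .
\end{equation}
This defines homogeneous functions $c_{j,a}$ of degree $j$. On $\cH$ the determinant has the parity of $N$ in $T$, so $c_{j,a}=0$ unless $a\equiv s_j\pmod2$.

\begin{lemma}\label{lfirst}
{\rm (i)} Every $c_{j,a}$ is killed by the vector fields \eqref{ecoad}. If $a<\lambda_j$, then $c_{j,a}\in Y$.

{\rm (ii)} If $a<\lambda_j$ and $c_{j,a}\neq0$, then $c_{j,a}$ is proportional to $\ie q$, where $q$ is the coefficient of $T^{N-s_j+a}$ in the characteristic polynomial.
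\end{lemma}

\begin{proof}
(i) Under \eqref{ecoad}, $H=D+tX$ varies by $D\eta H-H\eta D$, and $\tr D\eta=\tr\eta D$. Next, consider a term of \eqref{edet} with $|S|=j$ that involves a coefficient of $X_{pq}$ of degree at least $\min(\lambda_p,\lambda_q)$. It is divisible by $T^{N-s_{j-1}}$. So $c_{j,a}$ factors through $\cH/\cK$ for $a<\lambda_j$.

(ii) For any matrix $X$ with $\deg X_{pq}<\min(\lambda_p,\lambda_q)$, define $y_X\in\gl(\V)$ by $y_X(v):=-X\Res(D^{-1}v)$. The $\k[T]$-module $(\V,e+ty_X)$ is presented by $D+tX$, so $\det(T-e-ty_X)=\det(D+tX)$. Moreover $\tr_\V(D\eta\circ y_X)=-\Res\tr(\eta X)$. Thus the $y_X$ form a complement to $[e,\gl(\V)]$, and $y_X$ represents the linear form $-X$. The initial component at $e$ of an invariant of $\gl(\V)$ is constant along $[e,\gl(\V)]$, so it can be read from \eqref{edet}. It remains to restrict to $\g$.
\end{proof}

\subsection{}
A \emph{chain} is a maximal interval of critical indices. A \emph{block} is a maximal interval of critical indices on which $\lambda$ is constant. Each block has the form $\beta=\{i+1,\dots,i+2k\}$ with $i$ even. Let $2\kappa$ be the number of critical indices.

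Put $\pi_0:=1$. For $j$ even with $\lambda_j>\lambda_{j+1}$, let $\pi_j$ be the Pfaffian of the upper left $j\times j$ submatrix $X(0)_{[j]}$ of the skew-symmetric matrix $X(0)$. For a block $\beta$ as above, let $J_\beta$ be the matrix of size $i+2k$ that agrees with $D(1)$ on $\beta\times\beta$ and is zero elsewhere. Write
$$\Pf\big(J_\beta+uX(0)_{[i+2k]}\big)=u^{i/2}Q_\beta(u),\qquad Q_\beta(u)=\sum_{r=0}^k\pi_{i+2r}u^r .$$
This agrees with the previous definition of $\pi_i$ and $\pi_{i+2k}$, and it defines $\pi_j$ for the other even critical $j$.

Finally, let $\rho_j$ be the coefficient of $t^{j+1}T^{N-s_j}$ in \eqref{edet}. Thus $\rho_j=c_{j+1,\lambda_{j+1}}$ for $j<n$, and $\rho_n=0$. Put
$$R_\beta(u):=\sum_{r=0}^{2k}\rho_{i+r}u^r .$$

\begin{lemma}\label{ledge}
{\rm (i)} We have $c_{j,0}=\pi_j^2$ if $j$ is even and $\lambda_j>\lambda_{j+1}$, and $\sum_{r=0}^{2k}c_{i+r,0}u^r=Q_\beta^2$ for each block $\beta$. All the $\pi_j$ lie in $Y$.

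{\rm (ii)} The derivative of $R_\beta$ along any element of $\cK$ is divisible by $Q_\beta$ in $\k(\cH)[u]$.
\end{lemma}

\begin{proof}
The first formula is read from \eqref{edet}. Let $m$ be the value of $\lambda$ on $\beta$, let $\partial$ be the derivative along $AD$, and let $\epsilon^2=0$. The coefficient of $t^j$ in $\det((1+\epsilon A)D+tX)$ is
$$T^{N-s_j}\big(c_{j,0}+\epsilon\,\partial\rho_j+O(T)\big).$$
Substitute $t=uT^m$, divide the $l$-th column by $T^{\min(m,\lambda_l)}$, and set $T=0$. The integer $mj+N-s_j$ is minimal exactly for $i\leq j\leq i+2k$. So the resulting matrix $M+\epsilon M'$ has determinant
$$u^i\sum_{r=0}^{2k}c_{i+r,0}u^r+\epsilon\,u^i\,\partial R_\beta .$$
The matrix $M$ is block triangular. Its diagonal blocks are $B=J_\beta+uX(0)_{[i+2k]}$ and a constant matrix of determinant $1$. This gives the second formula. The $\pi_j$ depend only on $X(0)$, and a derivation that kills $\pi_j^2$ or $Q_\beta^2$ kills $\pi_j$ or $Q_\beta$. This proves (i).

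The adjugate of the skew-symmetric matrix $B$ is divisible by $\Pf B$, hence so is the adjugate of $M$. As $Q_\beta(0)\neq0$, $Q_\beta$ divides $\partial R_\beta$. The direction $DA^*$ is treated in the same way, with rows in place of columns.
\end{proof}

\section{Degeneration and the algebra of invariants}\label{sdeg}

\subsection{}
We call \emph{coordinates} the following functions on $\cH$:
\begin{itemize}
\item the $\pi_j$ with $j>0$;
\item the $c_{j,a}$ with $1\leq j\leq n$, $a>0$ and $a\equiv s_j\pmod 2$;
\item the $c_{j,0}$ with $j$ even and $\lambda_j=\lambda_{j+1}$ odd.
\end{itemize}
Let $\cC$ be the algebra that they generate. By Lemma \ref{ledge}(i) it contains all the $c_{j,a}$.

\begin{lemma}\label{lclosed}
Let $\Psi$ be a surjective morphism of affine spaces with a rational section. Then the components of $\Psi$ are algebraically independent, and every polynomial that is algebraic over them is a polynomial in them.
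\end{lemma}

\begin{proof}
Independence is clear. Let $s$ be the section, $K$ the function field of the target, and $F$ a polynomial algebraic over $K$. In the ring of the generic fibre, which is a domain, $F-\Psi^*s^*F$ is algebraic over $K$. So it is zero or invertible. It is killed by $s^*$, hence zero. Write $s^*F=f_1/f_2$ in lowest terms. Then $\Psi^*f_1=F\,\Psi^*f_2$. By surjectivity $f_1$ vanishes wherever $f_2$ does, so $f_2$ is constant.
\end{proof}

\begin{prop}\label{pclosed}
The coordinates are algebraically independent. Every homogeneous element of $Y$ that is algebraic over $\cC$ belongs to $\cC$.
\end{prop}

\begin{proof}
Give weight $pq$ to all coefficients of $X_{pq}$, with one exception: if $\lambda_1$ is even, $X_{12}$ and $X_{21}$ have weight $3$. Write $\ini F$ for the part of lowest weight of $F$.

\smallskip
\emph{1) Initial forms.} For the weights $pq$, the rearrangement inequality shows that the antidiagonal term is the unique lightest term of a minor. Its weight increases strictly when a row or column index increases. So the lightest terms of $c_j$ come from $S=[j]$ and, if $j$ opens a pair, also from $S=\iota[j]$. Their sum is
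$$\gamma_j=\pm\prod_{p=1}^jX_{p,j+1-p}\qquad\text{if $j$ does not open a pair,}$$
$$\gamma_j=\pm\big(X_{1j}\bar X_{1,j+1}-\bar X_{1j}X_{1,j+1}\big)\prod_{p=2}^{j-1}X_{p,j+1-p}\qquad\text{if $j\geq2$ opens a pair.}$$
If $\lambda_1$ is even, these formulas remain valid for $j\geq3$, since they do not involve $X_{12}$. In that case $\gamma_1=X_{12}+\bar X_{12}$ and $\gamma_2=X_{11}X_{22}$.

When $j>0$ and $s_j$ are even, put $p_j:=\prod_{p\leq j/2}X_{p,j+1-p}(0)$. The same argument gives $\ini\pi_j=\pm p_j$. The three kinds of coordinates therefore have initial forms $\pm p_j$, $\gamma_{j,a}$ and $\pm p_j^2$, where $\gamma_{j,a}$ is the coefficient of $T^a$ in $\gamma_j$. (Step 2 shows that $\gamma_{j,a}\neq0$.) Each $p_j$ occurs in exactly one of the first and third kinds.

\smallskip
\emph{2) Lemma \ref{lclosed} applies to any finite set of the functions $p_j$ and $\gamma_{j,a}$, where $a>0$ and $a\equiv s_j$.}
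For $j\in[n]$ choose one entry $\xi_j$ on the antidiagonal $p+q=j+1$. Take $\xi_j=X_{1j}$ if $j$ opens a pair, and otherwise take the entry with $q-p\in\{0,1\}$. Set all other entries equal to $1$ above the diagonal and to $T$ on the diagonal. Leave aside $j=1,2$ when $\lambda_1$ is even. Then, up to sign,
$$\begin{array}{l|ll}
&j\text{ odd}&j\text{ even}\\\hline
j\text{ does not open a pair}&\gamma_j=\xi_j&\gamma_j=\xi_j\bar\xi_j,\quad p_j=\xi_j(0)\\
j\text{ opens a pair}&\gamma_j=T(\xi_j-\bar\xi_j)&\gamma_j=\xi_j-\bar\xi_j .
\end{array}$$
Three of these cases are linear and surjective. In the fourth, taking $\xi_j$ even and solving recursively gives a section where $p_j\neq0$. Surjectivity holds there too, because every even power series is of the form $\xi\bar\xi$, with $\xi$ a power of $T$ times an even series.

Let $\lambda_1$ be even. The entry $X_{12}$ gives $p_2$ and the $\gamma_{1,a}$ linearly. Unless $\lambda_3$ is odd, $\gamma_2=T\xi_1$, which is linear. If $\lambda_3$ is odd, then $\gamma_2=\xi_1\xi_3$ and $\gamma_3=\pm\xi_3$, which gives a rational section. For surjectivity in this case, set $X_{22}=T$ and let $X_{13}$ vary instead. Then $\gamma_2=T\xi_1$ and $\gamma_3=\pm TX_{13}\bar X_{13}$.

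\smallskip
\emph{3) Conclusion.} The initial forms of the coordinates are algebraically independent. Hence so are the coordinates, and their initial forms generate the algebra $\ini\cC$ spanned by the initial forms of elements of $\cC$.

For $j$ even with $\lambda_j=\lambda_{j+1}$ odd, let $\theta_j$ change the signs of the rows and columns $j$ and $j+1$. It lies in the group ${\rm SO}_2$ of constant matrices acting on these two indices. This group is connected and generated by a vector field \eqref{ecoad}. So $\theta_j$ fixes $Y$ and $\cC$ pointwise. It preserves weights, sends $p_j$ to $-p_j$, and fixes the other functions of Step 2.

Let $F\neq0$ be homogeneous, fixed by all $\theta_j$, and algebraic over $\cC$. The lowest weight part of an algebraic relation shows that $\ini F$ is algebraic over $\ini\cC$. By Step 2, $\ini F$ is a polynomial in the $p_j$ and $\gamma_{j,a}$. Being fixed by the $\theta_j$, it lies in $\ini\cC$. So we can raise the lowest weight of $F$ by subtracting an element of $\cC$ of the same degree. Weights are bounded in each degree, so repeating this gives $F\in\cC$.
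\end{proof}

\subsection{}
Let $P\subset Y$ be generated by the $\pi_j$ and the $c_{j,a}$ with $a<\lambda_j$. There are $\ell$ couples $(j,a)$ with $0\leq a<\lambda_j$ and $a\equiv s_j$. In passing to coordinates, some $c_{j,0}$ are replaced by $\pi_j$, and those with $j$ odd and critical are dropped. So $P$ is a polynomial algebra on $\ell-\kappa$ coordinates.

Let $\Omega$ be the set of $j\in\{0,\dots,n\}$ such that $j$ or $j+1$ is critical. The $\rho_j$ with $j\in\Omega\setminus\{n\}$ are further coordinates. Denote by $P[\rho]$ the polynomial algebra that they generate over $P$.

Let $L=(L_j)$ be a family of scalars indexed by the even $j\in\Omega$, with $L_n=0$ if $n\in\Omega$. For a block $\beta=\{i+1,\dots,i+2k\}$ put $L_\beta(u):=\sum_{r=0}^kL_{i+2r}u^r$. Define a $P$-linear derivation $\partial_L$ of $P[\rho]$ by
\begin{equation}\label{eder}
\partial_LR_\beta=Q_\beta L_\beta\qquad\text{for every block }\beta .
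\end{equation}
This is consistent: if $\rho_j$ occurs for two blocks, both equations give $\partial_L\rho_j=\pi_jL_j$.

\begin{theorem}\label{tstr}
The algebra $Y$ is the common kernel in $P[\rho]$ of the derivations $\partial_L$.
\end{theorem}

\begin{proof}
Let $Y'$ be this kernel. By Lemma \ref{ledge}(ii), the derivative along an element of $\cK$ satisfies \eqref{eder} for some polynomials $L_\beta$ over $\k(\cH)$. Since $\pi_j\neq0$ and $\rho_n=0$, their coefficients agree at shared indices and $L_n=0$. So this derivative kills $Y'$, and $Y'\subset Y$ by Lemma \ref{lfirst}(i).

The number of variables $\rho_j$ exceeds the number of parameters $L_j$ by $\kappa$, and $L\mapsto\partial_L$ is injective over the fraction field $K$ of $P$. So $K\otimes_PY'$ is a polynomial algebra on $\kappa$ linear forms, and $Y'$ has transcendence degree $\ell$.

Hence every homogeneous $F\in Y$ is algebraic over $Y'$. By Proposition \ref{pclosed}, $F\in\cC$. As $\cC$ is a polynomial algebra over $P[\rho]$, we get $F\in P[\rho]$. Being algebraic over $Y'$, $F$ is killed by the $\partial_L$.
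\end{proof}

\begin{prop}\label{pcodim}
{\rm (i)} Take as generators $q_i$ the coefficients of the characteristic polynomial, with the Pfaffian replacing the determinant for even $N$. Then $d=\kappa$, and the nullvariety of the $\ie{q_i}$ has codimension exactly $\ell-d$.

{\rm (ii)} The nullvariety of any $r$ coordinates has codimension $r$.
\end{prop}

\begin{proof}
(i) Let $\epsilon_j\in\{0,1\}$ be the parity of $s_j$, and let $o$ be the number of odd parts. By Lemma \ref{lfirst}(ii), exactly $\frac12(\lambda_j-\epsilon_j+\epsilon_{j-1})$ coefficients have order $j$. For even $N$ the Pfaffian has order $n/2$. So
$$2\sum_i\delta_i=\sum_j j\lambda_j-n+\sum_{j<n}\epsilon_j,\qquad \dim\g^e=\sum_j j\lambda_j-\frac{N+o}2,\qquad \ell=\frac{N-\epsilon_n}2 .$$
Hence $2d=n-\frac o2-\frac12\sum_j(\epsilon_{j-1}+\epsilon_j)$. A critical index contributes $1$ to this expression, and any other index contributes $0$. So $d=\kappa$. The $\ie{q_i}$ have the same nullvariety as the $\ell-\kappa$ generators of $P$, and Theorem \ref{tjet} gives the assertion.

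(ii) Adding $2m$ to every part replaces $D$ by $T^{2m}D$ and changes no coordinate. For large $m$, the given coordinates are among the generators of $P$. By (i), these form a homogeneous regular sequence.
\end{proof}

\section{Consequences for the orthogonal Lie algebras}\label{scl}

We shall use the following remark twice. Multiplication by a nonzero polynomial is injective, so its transpose is surjective. Therefore:
\begin{itemize}
\item[$(*)$] once a coefficient $g$ of $Q_\beta$ is inverted, each coefficient of $L_\beta$ is a linear combination, over $\k[\pi][g^{-1}]$, of the coefficients of $Q_\beta L_\beta$.
\end{itemize}

\subsection{Proof of Theorem \ref{tso}(i)}\label{sspoly}
Suppose first that the condition of the theorem fails. Then there is an even $j$ such that $j$ and $j+1$ are critical and $\lambda_j<\lambda_1$.

By Theorem \ref{tstr}, $Y$ is also graded by the degree in $\rho$, with $Y_0=P$. If $Y$ were polynomial, it would have bihomogeneous free generators, and $Y_1$ would be a free $P$-module. Viewing the $L_l$ as symbols, we have an exact sequence
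$$0\longrightarrow Y_1\longrightarrow\bigoplus_lP\rho_l\xrightarrow{\ \partial_L\ }\bigoplus_lPL_l\longrightarrow M\longrightarrow0,$$
where $M$ is defined by the relations $Q_\beta L_\beta=0$.

Let $\mathfrak p\subset P$ be generated by the coefficients of the $Q_\beta$, for the one or two blocks that meet $\{j,j+1\}$. Since $\lambda_j<\lambda_1$, none of them is $\pi_0$. They include $\pi_{j-2},\pi_j,\pi_{j+2}$, so $\mathfrak p$ is a prime ideal of height at least $3$. By $(*)$, a power of $\mathfrak p$ kills $L_j$ in $M$. Sending $L_j$ to $1$ and the other $L_l$ to $0$ defines a map $M\to P/\mathfrak p$, so $L_j\neq0$ in $M_{\mathfrak p}$. Thus $M_{\mathfrak p}$ has depth $0$. By the Auslander--Buchsbaum formula its projective dimension is at least $3$. So $Y_1$ is not free, and $Y$ is not polynomial.

\smallskip
Suppose now that the condition holds. Each chain is then of one of three kinds:
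\begin{itemize}
\item[(a)] a block $\{i+1,i+2\}$ with $i>0$;
\item[(b)] a block $\{1,\dots,2k\}$;
\item[(c)] a block $\{1,\dots,2k\}$ followed by a block $\{i+1,i+2\}$, where $i=2k$.
\end{itemize}
Write $\pi:=\pi_i$ and $\pi':=\pi_{i+2}$. For $\beta=\{1,\dots,2k\}$ we have $Q_\beta(0)=1$, so we can expand $R_\beta/Q_\beta=\sum_r\sigma_ru^r$. Passing from the $\rho_r$ to the $\sigma_r$, for $r\leq2k$ and $r<n$, is a unitriangular change of variables over $P$. Moreover $\partial_L\sigma_r=L_{2r}$ for $r\leq k$, and $\partial_L\sigma_r=0$ for $r>k$. By \eqref{eder}, the following $\kappa$ linear forms lie in $Y$:
\begin{equation}\label{egen}
\begin{array}{c|l|l}
&\text{the chain does not contain $n$}&\text{the chain contains $n$}\\\hline
{\rm (a)}&\pi'^2\rho_i-\pi\pi'\rho_{i+1}+\pi^2\rho_{i+2}&\pi'\rho_i-\pi\rho_{i+1}\\
{\rm (b)}&\sigma_{k+1},\dots,\sigma_{2k}&\sigma_k,\dots,\sigma_{2k-1}\\
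{\rm (c)}&\sigma_{k+1},\dots,\sigma_{2k},\ \ \pi'\rho_{i+1}-\pi'^2\sigma_k-\pi\rho_{i+2}&\sigma_{k+1},\dots,\sigma_{2k},\ \ \rho_{i+1}-\pi'\sigma_k
\end{array}
\end{equation}
In the new variables these forms have disjoint supports, and each has coprime coefficients. So they are linearly independent, and they remain so modulo any prime element $p$ of $P$. The first property shows that they generate $K\otimes_PY$ over the fraction field $K$ of $P$. The second shows that if $F\in P[\rho]$ and $pF$ is a polynomial in them over $P$, then so is $F$. Hence $Y$ is freely generated over $P$ by the forms \eqref{egen}. \qed

\subsection{Proof of Theorem \ref{tso}(ii)}
For the partitions listed in the theorem, either there is no chain, or there is a single chain, of kind (b) or of kind (c) containing $n$. Modulo the generators of $P$, the forms \eqref{egen} then reduce to distinct variables $\rho_r$. So the $\ell$ generators of $Y$ have the same nullvariety as $\ell$ coordinates, and $e$ is good by Proposition \ref{pcodim}(ii).

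Let $\lambda$ be any other partition, and let $2k\geq0$ be the number of critical $j$ with $\lambda_j=\lambda_1$. Then $k<\kappa$. For $F\in Y$, let $F_0\in\k[\rho]$ be obtained by setting the generators of $P$ to zero. Taking $L_j=1$ and the other $L_l$ zero gives
$$\sum_l\pi_{2l-j}\,\frac{\partial F}{\partial\rho_l}=0,$$
where $\pi_{2l-j}$ runs over the coefficients of those $Q_\beta$ that involve $\pi_j$.

If $k>0$ and $j\leq 2k$, the constant term of this equation in the generators of $P$ shows that $F_0$ does not involve $\rho_{j/2}$. If $2k<j<n$, the linear term shows that $F_0$ involves none of the $\rho_l$ that occur. Every $l\in\Omega$ with $2k<l<n$ occurs for such a $j$. Indeed, take $j=l$ for even $l$, and $j=l\pm1$ for odd $l$. This fails only if $l=2k+1=n-1$, which is the excluded case $\lambda=(a,\dots,a,b,b)$.

So $F_0$ involves only $\rho_{k+1},\dots,\rho_{2k}$. All homogeneous elements of $Y$ of positive degree therefore vanish on the nullvariety of $\ell-\kappa+k<\ell$ coordinates, and $e$ is not good. \qed

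\subsection{Proof of Theorem \ref{tso}(iii)}
Different chains involve disjoint sets of variables. So it suffices to show that, for one chain $I$, the kernel $Y_I\subset\k[\pi,\rho]$ of the corresponding derivations is finitely generated. It is defined over $\mathbb Q$, so we may assume $\k=\mathbb C$. If $1\in I$, we make $\pi_0$ a variable. By homogenization, the old kernel is a quotient of the new one.

Let the blocks of $I$ be $\{j_{m-1}+1,\dots,j_m\}$ for $1\leq m\leq s$, of sizes $2k_m$, with polynomials $Q_m,R_m$. Let $d_m$ be the degree of $R_m$; it is $2k_m-1$ if $j_m=n$, and $2k_m$ otherwise. Let $r_m\in Y_I$ be the resultant of $Q_m$ and $R_m$.

Consider the open set of the $\pi$-space where no $Q_m$ is zero. Its complement has codimension at least $2$. Over it, the quotient of the $\rho$-space by the translations $\partial_L$ is a vector bundle $\mathcal E$, and $\k[\mathcal E]=Y_I$. The standard volume forms in $\pi$, $\rho$ and $L$ give a nowhere vanishing volume form $\omega_0$ on $\mathcal E$. Put
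$$F:=\pi_{j_0}\pi_{j_s}r_1\cdots r_s,\qquad W:=\{F\neq0\}\subset\mathcal E,\qquad\omega:=\omega_0/F .$$

\begin{lemma}\label{lCY}
{\rm (i)} The variety $W$ is affine.

{\rm (ii)} On every smooth birational model of $W$, the form $\omega$ has at most simple poles.
\end{lemma}

\begin{proof}
(i) We show by induction on $m$ that the coefficients of $Q_m$ generate the unit ideal of $\k[W]$. This is clear for $m=1$. Let $m>1$ and let $g$ be a coefficient of $Q_{m-1}$. By $(*)$, there is a linear form $\xi$ in $\rho$, over $\k[\pi][g^{-1}]$, with $\partial_L\xi=L_{j_{m-1}}$. Now $r_m$ is the determinant whose rows are the coefficients of
$$u^aQ_m\quad(0\leq a<d_m),\qquad u^b(R_m-\xi Q_m)\quad(0\leq b<k_m).$$
The derivation $\partial_L$ sends each row of the second family to a combination of the rows $u^aQ_m$ with $a\geq1$. So the cofactors of the row $Q_m$ lie in $Y_I[g^{-1}]$. Since $r_m$ is invertible on $W$, a power of $g$ lies in the ideal generated by the coefficients of $Q_m$. This completes the induction.

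Thus the products $g_1\cdots g_s$, with $g_m$ a coefficient of $Q_m$, generate the unit ideal of $\k[W]$. Each of them defines an affine open subset of $W$. Hence $W$ is affine.

(ii) Let $u_{m,a}$ be the roots of $Q_m$. On a finite cover, consider
$$\omega':={\rm d}\log\pi_{j_0}\wedge\bigwedge_{m,a}\big({\rm d}\log u_{m,a}\wedge {\rm d}\log R_m(u_{m,a})\big).$$
Where no $\pi_{j_m}$ vanishes, the coefficients of the remainders of $R_m$ modulo $Q_m$ are fibre coordinates on $\mathcal E$. When $\omega'$ is written in these coordinates, the Vandermonde determinants coming from the roots and from the values cancel. So $\omega'/\omega$ is a nonzero constant times a Laurent monomial in the $\pi_{j_m}$.

Let $\varphi$ be any function that is affine on each interval $[j_{m-1},j_m]$. Give $\pi_j$ and $L_j$ the weight $\varphi(j)$, and $\rho_j$ the weight $2\varphi(j)$. This is compatible with \eqref{eder}, and $\omega'$ has weight $0$. Both $\omega_0$ and $F$ have weight
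$$\sum_{j=j_0}^{j_s}2\varphi(j)=\varphi(j_0)+\varphi(j_s)+\sum_m2k_m\big(\varphi(j_{m-1})+\varphi(j_m)\big),$$
diminished by $\varphi(n)$ if $j_s=n$. The values $\varphi(j_m)$ are arbitrary, so the monomial is trivial. A wedge of logarithmic differentials has at most simple poles along every divisor, and this property descends from a finite cover by the ramification formula.
\end{proof}

We finish with a standard argument for affine log Calabi--Yau varieties. It uses the fact that the log canonical ring of a projective Kawamata log terminal pair with rational boundary is finitely generated \cite[Corollary 1.1.2]{BCHM}.

Choose a smooth projective $Z\supset W$ whose boundary $\Delta$ has simple normal crossings. We may assume that $Z$ dominates a projective closure of the affine variety $W$, and that every component of $\mathcal E\setminus W$ appears in $\Delta$. Let $\Delta'$ be the sum of the other components of $\Delta$. Then $Y_I=\k[Z\setminus\Delta']$. The pull-back $A$ of the hyperplane at infinity is base point free and has support $\Delta$. By Lemma \ref{lCY}(ii), ${\rm div}\,\omega+\Delta$ is effective and supported in $\Delta'$.

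For general $A'\in|A|$ and small rational $\epsilon>0$, put $B:=\Delta+\epsilon\Delta'+2\epsilon(A'-A)$. The pair $(Z,B)$ is Kawamata log terminal, and
$$K_Z+B\sim_{\mathbb Q}{\rm div}\,\omega+\Delta+\epsilon\Delta' .$$
The right-hand side is effective with support exactly $\Delta'$. So a Veronese subring of the log canonical ring maps onto $\k[Z\setminus\Delta']$, and $Y_I$ is finitely generated. \qed

\section{The simple exceptional Lie algebras}\label{sexc}

\subsection{Proof of Theorem \ref{texc}(i) and (ii)}
Let $\g$ have type ${\bf F}_4$. The orbits $0$, $A_1$, $\tilde A_2+A_1$, $F_4(a_3)$, $B_3$, $C_3$, $F_4(a_2)$, $F_4(a_1)$ and $F_4$ are good by \cite[Section 6]{CM1}. Apart from $\tilde A_1$, six orbits remain.

Write $\g=\so_9\oplus\mathfrak m$, with $\mathfrak m$ the spin module. Let $E_1,\dots,E_4$ be the elementary symmetric functions of $x_1^2,\dots,x_4^2$ on a Cartan subalgebra, viewed as invariants of $\so_9$. Put $A:=E_2-E_1^2/4$. The reflection in the root $\frac12(1,1,1,1)$ fixes $E_1$ and $6E_3-E_1A$, and it permutes the three functions $A$ and $-A/2\pm3x_1x_2x_3x_4$. So ${\rm S}(\g)^\g$ has the following generators, indexed by their degrees:
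$$q_2=E_1,\qquad q_6=6E_3-E_1A,\qquad q_8=A^2+12E_4,\qquad q_{12}=A^3-36AE_4 .$$
They satisfy
\begin{equation}\label{edisc}
q_8^3-q_{12}^2=108\,E_4(A^2-4E_4)^2 .
\end{equation}
For $x\in\so_9$, the determinant of $\ad x$ on $\mathfrak m$ is a nonzero multiple of $(A^2-4E_4)^2$.

Five of the six orbits meet $\so_9$ in the partitions below. These have no critical index. So, on $\so_9$, the initial components of $E_1,A,E_3,E_4$ are algebraically independent, and their degrees are given by Lemma \ref{lfirst}(ii).
$$\begin{array}{l|l|c|c|c|c|c}
\text{orbit}&\text{partition}&\dim\g^e&\dim\mathfrak m^e&\text{orders of }E_1,A,E_3,E_4&\text{orders of the }q_i&d\\\hline
A_1+\tilde A_1&(3,2,2,1,1)&24&8&1,2,3,4&1,3,4,6&0\\
A_2&(3,3,1,1,1)&22&8&1,2,2,4&1,2,4,6&0\\
A_2+\tilde A_1&(3,3,3)&18&6&1,2,2,3&1,2,3,5&0\\
C_3(a_1)&(5,2,2)&14&4&1,1,2,3&1,2,2,3&1\\
B_2&(5,1,1,1,1)&16&4&1,1,2,4&1,2,2,3&2
\end{array}$$
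The last two columns are justified by the next lemma.

\begin{lemma}\label{ltransfer}
In these five cases, every $q\in{\rm S}(\g)^\g$ has the same order at $e$ as its restriction to $\so_9$.
\end{lemma}

\begin{proof}
Let $x\in e+t\,\so_9[[t]]$ be general. By the fifth column, the determinant of $\ad x$ on $\mathfrak m[[t]]$ has order $\dim\mathfrak m^e$, which is its corank at $t=0$. So its elementary divisors are $1$ or $t$, and
$$t\,\mathfrak m[[t]]=\big[x,\ \mathfrak m^e+t\,\mathfrak m[[t]]\big].$$
Work modulo any power of $t$. By this equality, the conjugates of $e+t\,\so_9[[t]]$ under the connected group with Lie algebra $\g^e+t\g[[t]]$ are dense in $e+t\g[[t]]$. The lemma follows.
\end{proof}

The first three orbits have $d=0$, so they are good by Theorem \ref{tjet}.

\smallskip
\emph{The orbits $C_3(a_1)$ and $B_2$.} By \eqref{edisc} and Lemma \ref{ltransfer}, $q_8^3-q_{12}^2$ has order $7$ and $8$ respectively. In particular $q_{8,2}^3=q_{12,3}^2$, so
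$$\ie{q_8}=z^2,\qquad\ie{q_{12}}=z^3$$
for a nonzero linear form $z\in Y$. The products of lower generators have order at least $3$ in degree $8$, and at least $4$ in degree $12$. So any homogeneous generators of degrees $8$ and $12$ have initial components proportional to $z^2$ and $z^3$. This proves (ii), once we know that the two orbits are good.

The coefficient of $t^7$ in $(q_8^3-q_{12}^2)(e+ty_1+t^2y_2+\cdots)$ is $z^3I$, where
$$I:=3z\,q_{8,3}-2q_{12,4}.$$
For $C_3(a_1)$, this is the initial component of an invariant. So $I$ depends only on $y_1$ and is a homogeneous element of $Y$. The five functions $q_{2,1},q_{6,2},q_{8,2},q_{12,3},q_{12,4}$ vanish on the nullvariety of $\ie{q_2},\ie{q_6},z,I$. By Theorem \ref{tjet}, this nullvariety has codimension at least $5-1=4$. So $e$ is good.

For $B_2$ we have $I=0$, and the coefficient of $t^8$ is $z^2I'$, where
$$I':=\tfrac34q_{8,3}^2+3z^2q_{8,4}-2z\,q_{12,5}.$$
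As before, $I'\in Y$. The five functions above and $q_{8,3}$ vanish on the nullvariety of $\ie{q_2},\ie{q_6},z,I'$. Its codimension is at least $6-2=4$, so $e$ is good.

\smallskip
\emph{The orbit $\tilde A_2$.} Here $\g^e=\g_2\oplus\k e\oplus V_7$, where $\g_2$ is simple of type ${\bf G}_2$ and $V_7$ is its $7$-dimensional module. Give the three summands the degrees $1,2,3$, which are half their Slodowy degrees. The restriction of $q_i$ to the Slodowy slice is $\g_2$-invariant of degree $i$ for this grading. We have $\ie{q_2}\in\k^*e$. Let $\Theta\in{\rm S}^2V_7$ be the invariant quadratic form.

The element $e$ is regular in an $\mathfrak{sl}_3$ with short roots. If $y$ is its lowest root vector, $e+ty$ is conjugate to a nonzero multiple of $t^{1/3}(\sqrt{-3},1,1,1)$. Since $q_6(\sqrt{-3},1,1,1)=-48$, we get $\ie{q_6}\in\k^*\Theta$.

In degree $8$, the only invariant of ordinary degree at most $3$ is $e\Theta$, up to a scalar. In degree $12$, those of ordinary degree at most $5$ are spanned by $\Theta^2$ and $e^3\Theta$, because ${\rm S}^3V_7$ does not contain $\g_2$. Subtracting multiples of $q_2q_6$ from $q_8$, and of $q_6^2$ and $q_2^3q_6$ from $q_{12}$, gives generators of orders at least $1,2,4,6$. As $\dim\g^e=22$, their defect is $0$, and $e$ is good. \qed

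\begin{rema}\label{rconv}
The orbit $C_3(a_1)$ is listed as good in \cite[Example 6.2]{CM1}. The argument given there excludes the orders $1,2,2,3$, which are in fact the true orders. We have used neither that item nor any result of \cite{CM2}. For this orbit the invariants $z$ and $I$ are proper factors of initial components. The initial components themselves do not detect that $e$ is good.
\end{rema}

\subsection{Proof of Theorem \ref{texc}(iii)}
Let $\g$ have type ${\bf F}_4$, ${\bf E}_6$ or ${\bf E}_7$. It contains the symmetric subalgebra $\mathfrak k=\so_\nu\oplus\mathfrak c$, where $(\nu,\mathfrak c)$ is $(9,0)$, $(10,\k)$ or $(12,\mathfrak{sl}_2)$ respectively. The orbit in question contains the element $e\in\so_\nu$ with partition $(3,1^{\nu-3})$. Let $\g(i)$ be the eigenspaces of $\ad h$. Then
$$\g^e=\mathfrak r\oplus\g(1)\oplus\g(2),\qquad\mathfrak k^e=\mathfrak r\oplus\g(2),\qquad\mathfrak r=\so_{\nu-3}\oplus\mathfrak c,$$
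and $\g(2)$ is the natural module of $\so_{\nu-2}\subset\g(0)$. Let $z\in{\rm S}^2\g(2)$ be its quadratic form, and let $p$ denote $e$ viewed as a linear function. Both lie in $Y$.

Write $e=e_++e_-$ in $\so_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The centralizer of $\so_4$ is $\mathfrak a=\so_{\nu-4}\oplus\mathfrak c$. We have $\g(1)=S_+\oplus S_-$, where $S_\pm\oplus\k e_\pm$ are Heisenberg algebras. Let $\mu_\pm\colon S_\pm^*\to\mathfrak a^*$ be the suitably normalized moment maps. On the plane $\k f_+\oplus\k f_-$, with coordinates $\alpha_\pm=e_\pm$, we have $p=\alpha_++\alpha_-$ and, after scaling, $z=\alpha_+\alpha_-$. Put $v:=\alpha_+-\alpha_-$.

Let $\chi_{2i}$ be the elementary symmetric functions of the squares of the Cartan coordinates of $\so_{\nu-4}$. By Theorem \ref{tstr}, the invariants of $\so_\nu^e$ are generated by the initial components of the usual generators. Over $\mathfrak a^*\times\k^2$ the characteristic polynomial is, up to normalization, $(T^4-2tpT^2+t^2v^2)\det(T-t\xi)$. So restriction identifies ${\rm S}(\mathfrak k^e)^{\mathfrak k^e}$ with the algebra $Y_{\mathfrak k}$ of functions $F(\xi,\alpha_+,\alpha_-)$ generated by
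$$p,\quad z,\quad {\rm S}(\mathfrak c)^{\mathfrak c},\quad v^2\chi_{2i},\quad\text{and }v\Pf\text{ for even }\nu .$$
The next lemma is a Heisenberg reduction, of the kind used for minimal orbits in \cite{PPY,Y2}.

\begin{lemma}\label{lheis}
Restriction identifies $Y$ with the set of $F\in Y_{\mathfrak k}$ such that $F(\xi+\mu_-(\psi)/\alpha_-,\alpha_+,\alpha_-)$ has no pole along $\alpha_-=0$. It identifies $zY$ with the set of $F$ for which this function vanishes along $\alpha_-=0$.
\end{lemma}

\begin{proof}
For $u\in\g(2)^*$ with $z(u)\neq0$, the form $u([\cdot,\cdot])$ on $\g(1)$ is nondegenerate. So each point of $(\g^e)^*$ with $z\neq0$ is moved into $(\mathfrak k^e)^*$ by a unique element of $\exp\g(1)$. Hence restriction is an isomorphism $Y[z^{-1}]\to Y_{\mathfrak k}[z^{-1}]$.

A general $u$ in the plane has stabilizer $\mathfrak a$ in $\mathfrak r$. At a point $(\xi,\psi_+,\psi_-,u)$, the extension of $F$ takes the value
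$$F\big(\xi|_{\mathfrak a}+\mu_+(\psi_+)/\alpha_++\mu_-(\psi_-)/\alpha_-,\ \alpha_+,\ \alpha_-\big).$$
The ${\rm SO}_{\nu-3}$-conjugates of the points with $\alpha_-=0$ are dense in the irreducible divisor $z=0$. So the order of the extension along this divisor is the order of the above expression along $\alpha_-=0$.
\end{proof}

From now on, poles are meant in the sense of Lemma \ref{lheis}, and congruences are modulo $zY$. If $\mu_-(\psi)$ has rank $r$ in a representation, the coefficients of the characteristic polynomial of that representation have poles of order at most $r$. We also use $v-p=-2\alpha_-$. In each type we define quadratic invariants $C,c$ of $\mathfrak a$ and an element $G$.

\smallskip
\emph{Type ${\bf F}_4$.} Here $\mathfrak a=\mathfrak{sp}_4$ and $S_-=\k^4$, on which $\mu_-$ has rank one. So $c:=\chi_2$ and $\chi_2^2-4\chi_4$ have at most simple poles. Put $C:=0$ and $G:=4z^2v^2\chi_4$. Then $G\in Y$ and
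$$p^2G\equiv(zv^2c)^2 .$$

\emph{Type ${\bf E}_6$.} Here $\mathfrak a=\gl_4$ and $S_-=\k^4\oplus(\k^4)^*$, and $\mu_-$ has rank one on $\k^4$. So the elementary symmetric functions $\tau_i$ of the eigenvalues have at most simple poles. After scaling, $\Pf=\tau_1^3-4\tau_1\tau_2+8\tau_3$. Put $C:=\tau_1^2$, $c:=\tau_2$ and $G:=z^2(v\Pf-p\tau_1^3)$. Then $G\in Y$ and
$$pG\equiv-2\,(z\tau_1)\,(z^2C+2zv^2c).$$

\emph{Type ${\bf E}_7$.} Here $\mathfrak a=\so_8\oplus\mathfrak{sl}_2$ and $S_-=\k^8\otimes\k^2$, with $\k^8$ a half-spin module. For $\psi=(\psi_1,\psi_2)$, the components of $\mu_-(\psi)$ are $\psi_1\wedge\psi_2$ and the Gram matrix of $\psi_1,\psi_2$. Both Casimir functions are nonzero multiples of the Gram determinant there. So we can scale the Casimir function $C$ of $\mathfrak{sl}_2$ in such a way that $c:=\chi_2-C$ has at most a simple pole. By triality, after scaling, $\Pf=\chi_2^2-4\chi_4'\pm8\Pf'$, where the primes refer to the half-spin module. Thus $\Pf-\chi_2^2$ has a pole of order at most $2$. Put $G:=z^3(v\Pf-pC^2)$. Then $G\in Y$ and
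$$pG\equiv2\,(z^2C)\,(zv^2c-z^2C).$$

Grade $Y$ by the degree in $\xi$, so that $Y_0=\k[p,z]$. The elements of degree $2$ of $Y_{\mathfrak k}$ are the $g_1C+g_2v^2c$ with $g_1,g_2\in\k[p,z]$. The function $c$ has a simple pole whose residue is a nonzero linear form in $\xi$. If $C\neq0$, it has a double pole whose leading coefficient does not depend on $\xi$. So $Y_2$ is the free $\k[p,z]$-module with basis $zv^2c$ and, in type {\bf E}, $z^2C$. Likewise $Y_1=\k[p,z]\,z\tau_1$ in type ${\bf E}_6$.

Consequently, none of the factors on the right-hand sides of the three congruences lies in $(p,z)Y$, while their products do. So $Y/(p,z)Y$ is not a domain. If $Y$ were polynomial, it would have bihomogeneous free generators. Those of degree $0$ in $\xi$ would generate $\k[p,z]$, and the quotient would be a polynomial algebra. Hence $Y$ is not polynomial. \qed

\section{Examples and remarks}\label{srem}

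\subsection{Proof of Corollary \ref{cPremet}}
For $N\geq14$, the partition $(3,3,2,2,2,2,1^{N-14})$ violates the condition of Theorem \ref{tso}(i). Conversely, a partition that violates it has at least four consecutive even parts, preceded by a positive even number of strictly larger parts. So $N\geq 8+6$. Types {\bf A} and {\bf C} are covered by \cite{PPY}, type ${\bf G}_2$ by \cite[Example 6.3]{CM1}, type ${\bf E}_8$ by \cite{Y2}, and the remaining types by Theorem \ref{texc}(iii). \qed

\subsection{Small ranks}
The functions $c_{j,a}$, $\pi_j$ and $\rho_j$ have degrees $j$, $j/2$ and $j+1$. For $\lambda=(3,3,2,2)$, Subsection \ref{sspoly} gives the free generators
$$c_{1,1},\quad\pi_2,\quad c_{2,2},\quad\pi_4,\quad\pi_4\rho_2-\pi_2\rho_3,$$
of degrees $1,1,2,2,5$. For $\lambda=(4,4,2,2,1)$ it gives
$$c_{1,2},\quad\pi_2,\quad c_{2,2},\quad\pi_4,\quad\sigma_2,\quad\pi_4\rho_3-\pi_4^2\sigma_1-\pi_2\rho_4,$$
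of degrees $1,1,2,2,3,6$. For all seven partitions with $N\leq13$ that are not good, our degrees agree with those found by computer in \cite[Table 5]{CM1}.

\subsection{The remaining case}
In types ${\bf E}_6$, ${\bf E}_7$ and ${\bf E}_8$, it remains open which orbits are good, for which orbits $Y$ is polynomial, and whether $Y$ is always finitely generated. Theorem \ref{texc}(ii) shows that the absence of generators of defect $0$ does not in general decide the first of these questions.

\end{document}
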